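\documentclass[aps,pra,onecolumn,notitlepage,amsmath,amssymb,floatfix]{revtex4-1}
\usepackage{physics}
\usepackage{xspace}
\usepackage{algpseudocode}
\usepackage{algorithm}
\usepackage[hidelinks]{hyperref}
\usepackage[capitalise]{cleveref}

\newcommand{\cnot}{\textsc{cnot}\xspace}
\newcommand{\cz}{\textsc{cz}\xspace}
\newcommand{\swap}{\textsc{swap}\xspace}
\newcommand{\iswap}{\ensuremath{i\textsc{swap}}\xspace}
\newcommand{\Rg}{\ensuremath{\mathsf{R}}\xspace}
\newcommand{\Lg}{\ensuremath{\mathsf{L}}\xspace}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Quantum Fourier Transformation on a Qubit Ladder\\
with Less than One Native Gate per Pair of Qubits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Entangling gates are the scarce resource of a quantum processor with short-range
couplings. On a line or a ladder, the best known exact circuits for the quantum
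Fourier transform on $n$ qubits spend one such gate on each pair of qubits, about
$n^2/2$ in all. We prove that this count is optimal on a line, and we beat it on a
ladder. We first show that the controlled phases of the transform can be added to a
plain exchange of registers at an asymptotically negligible cost. We then show how to
exchange registers with the four-qubit diamond gate, using fewer gates than a swap
network does. Together, these constructions give the exact transform with
$0.208n^2+O(n)$ diamond gates on $1.07n+O(1)$ qubits in linear depth. The earlier
diamond-gate algorithm for the ladder takes about $2n^2$ entangling gates, $2n$
qubits, and quadratic depth. With \iswap gates we obtain a leading term arbitrarily
close to $n^2/4$. Finally, we prove that a ladder requires $n(n-2)/6$ arbitrary
two-qubit gates, or $2n(n-2)/7$ controlled gates, however many ancillas are used. For
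large $n$ the diamond gate therefore outperforms every circuit of standard controlled
gates on the same ladder.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The quantum Fourier transform (QFT) underlies phase estimation and factoring
\cite{Nielsen2010}, and it has become a common benchmark for quantum hardware
\cite{Aumann2026,Coote2026}. Its textbook circuit has a controlled phase between every
two of the $n$ qubits. Superconducting processors couple only nearby qubits, so the
cost of the transform depends on the layout and on the gates that are native to it.

One such gate is the four-qubit diamond gate of Loft \emph{et al.}~\cite{Loft2020}.
Bahnsen \emph{et al.}~\cite{Bahnsen2022} used it to perform the QFT on a ladder, that
is, on two coupled rows of qubits. Their algorithm needs $2n$ qubits, about $n^2$
diamond gates, about $n^2$ \iswap gates, and depth $O(n^2)$, not counting the final
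reversal of the qubits. A second version runs on a chain of diamonds with $3n+1$
qubits. They found no advantage over standard gates.

Better counts are known for two-qubit gates. Fowler, Devitt, and
Hollenberg~\cite{Fowler2004} merged each controlled phase with a swap, which gives
$n(n-1)/2$ general two-qubit gates on a line in linear depth. About $n^2$ \cnot gates
suffice on a line \cite{Park2023,Klaver2024,Coote2026}, and the Parity Twine method of
Dreier \emph{et al.}~\cite{Dreier2025} lowers this to $3n^2/4$ on a ladder. The same
method needs about $n^2/2$ \iswap gates \cite{Aumann2026}. Its total number of
two-qubit gates is the same for linear, ladder, and square layouts \cite{Kazemi2026},
because each controlled phase takes a gate of its own. Far fewer gates are needed if
distant qubits may interact, either through fast multiplication
\cite{Cleve2000,Kahanamoku2024,Kayal2026} or by dropping small phases
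\cite{Coppersmith1994}. On a ladder, however, moving the data already takes of order
$n^2$ gates. The question there is the leading coefficient, and we know of no exact
circuit that brings it below $1/2$.

In this paper we construct such circuits. We show that the exact QFT, including the
reversal, can be performed in depth $O(n)$ on a ladder of $1.07n+O(1)$ qubits with
\begin{equation}\label{eq:main}
	0.208\,n^2+O(n)\ \text{diamond gates}
\end{equation}
and no other entangling gate. For every fixed $\delta>0$ and every strip of fixed width
$w\ge2$, it can also be performed in depth $O(n)$ on $(1+\delta)n+O(1)$ qubits with
\begin{equation}\label{eq:main2}
	\Big(\frac{1}{2w}+\delta\Big)n^2+O(n)\ \ \iswap\text{ gates}
	\qquad\text{or}\qquad
	\Big(\frac{1}{w}+\delta\Big)n^2+O(n)\ \ \cnot\text{ gates}.
\end{equation}
We complement these circuits with lower bounds that make no assumption about the
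structure of the circuit. \Cref{tab:summary} compares the results for the ladder. The
improvements are asymptotic. The hidden constants are very large, and we claim no
saving at present-day register sizes.

\begin{table}[h]
\caption{Coefficient of $n^2$ in the number of entangling gates for the exact QFT on a
ladder. The earlier entry in the first row counts diamond and \iswap gates together.
The lower bound in the second row holds for arbitrary two-qubit gates, and that in the
third row for arbitrary controlled two-qubit gates.}
\label{tab:summary}
\begin{ruledtabular}
\begin{tabular}{lccc}
Entangling gate & Earlier circuit & This work & Lower bound (this work)\\
\hline
Diamond & $2$ \cite{Bahnsen2022} & $0.208$ & $1/8$\\
\iswap & $1/2$ \cite{Aumann2026} & $1/4+\delta$ & $1/6$\\
\cnot & $3/4$ \cite{Dreier2025} & $1/2+\delta$ & $2/7$
\end{tabular}
\end{ruledtabular}
\end{table}

We proceed in the following order. In \cref{sec:diamond}, we fix the model and rewrite
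the diamond gate as a scattering rule for the columns of the ladder. In
\cref{sec:standard}, we obtain all local operations from it. We use the scattering rule
in \cref{sec:exchange} to exchange two registers, and in \cref{sec:phase} we add a phase
product to the exchange. The QFT is assembled in \cref{sec:QFT}, and the lower bounds
are derived in \cref{sec:lower}. \Cref{sec:conclusion} concludes, and
\cref{sec:strips} covers the other gate sets.

\section{The diamond gate on a ladder}\label{sec:diamond}

A strip of width $w$ is a rectangular array of qubits with $w$ rows. It is a line for
$w=1$ and a ladder for $w=2$. Two-qubit gates act on nearest neighbors, and a diamond
gate acts on the four qubits of a unit square. As in Ref.~\cite{Bahnsen2022}, arbitrary
single-qubit gates are available. The \emph{cost} of a circuit is its number of
multiqubit gates. Gates on disjoint qubits may run in parallel. All circuits are
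unitary, ancillas start and end in $\ket{0}$, and global phases are ignored. Our target
is
\begin{equation}\label{eq:QFT}
	\ket{x}\mapsto 2^{-n/2}\sum_{y=0}^{2^n-1}e^{2\pi i xy/2^n}\ket{y},
\end{equation}
where the bits of both $x$ and $y$ are stored from left to right in order of decreasing
significance. Ancillas may be interspersed among them.

We use the diamond gate only at its standard gate time and with no coupling between the
control qubits. It is then \cite{Loft2020,Bahnsen2022}
\begin{equation}\label{eq:U}
	U=\ketbra{00}{00}\otimes (Z\otimes Z)\,\cz\;\swap
	-\ketbra{11}{11}\otimes \cz\;\swap
	-\ketbra{\Psi^+}{\Psi^+}\otimes Z\otimes Z
	+\ketbra{\Psi^-}{\Psi^-}\otimes I ,
\end{equation}
where $\ket{\Psi^\pm}=(\ket{01}\pm\ket{10})/\sqrt2$. The projectors act on the control
qubits $C_1,C_2$, which lie on one diagonal of the square. The other factors act on the
target qubits $T_1,T_2$ on the other diagonal.

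We color the ladder like a checkerboard, so that each column has one $C$ qubit and one
$T$ qubit. A basis state of a column is labeled by its \emph{parity} $p=C\oplus T$ and
its \emph{value} $s=C$. The column is \emph{odd} if $p=1$ and \emph{even} if $p=0$.

There are three cases in \cref{eq:U}. If exactly one of the pairs $C_1C_2$ and $T_1T_2$
holds unequal bits, that pair is swapped and the state acquires a minus sign. If both
pairs hold unequal bits, nothing happens. If both hold equal bits, the state is
unchanged except for a minus sign on $\ket{0011}$ and $\ket{1100}$. For two neighboring
columns this reads
\begin{equation}\label{eq:rule}
	U\ket{p,s}\ket{p',s'}=
	\begin{cases}
		-\ket{p',s'}\ket{p,s}, & p\neq p',\\
		\ket{p,s}\ket{p',s'}, & p=p'=0,\\
		-(-1)^{s+s'}\ket{p,s}\ket{p',s'}, & p=p'=1.
	\end{cases}
\end{equation}
Thus the two parities are always exchanged. The values of the odd columns, read from
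left to right, form a string that never changes, and the same holds for the even
columns. Up to signs, this is a scattering rule of the type known from XXC models and
hard-core lattice gases \cite{Maassarani1998,Medenjak2017,Gombor2021}.

\section{Standard gates from the diamond gate}\label{sec:standard}

Here we show that one nearby qubit in the state $\ket{0}$ is enough to perform any local
operation exactly, whatever the states of the other qubits.

By \cref{eq:rule}, $UZ_{C_1}U$ acts as $Z_{C_2}$ when the parities differ and as
$Z_{C_1}$ when they agree. It follows that
\begin{equation}
	W=Z_{C_2}UZ_{C_1}U=(-1)^{(C_1+C_2)(T_1+T_2)},
\end{equation}
which is a \cz gate on each of the four edges of the square. If $a$ is a corner with
neighbors $b$ and $c$, then $We^{i\phi X_a}W=e^{i\phi X_aZ_bZ_c}$. After single-qubit
changes of basis, four diamond gates therefore give a rotation generated by any Pauli
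product on three corners of a square.

We can move one factor of such a product. Let $c,d,e$ be three corners of a square, and
let $\Pi$ be a Pauli product on other qubits. Conjugation by $e^{i\pi X_cZ_dZ_e/4}$ and
then by $e^{i\pi Y_cX_dZ_e/4}$ gives
\begin{equation}\label{eq:move}
	\Pi Z_c\ \mapsto\ \pm\Pi\,Y_cZ_dZ_e\ \mapsto\ \pm\Pi\,Y_d ,
\end{equation}
and a single-qubit gate turns $Y_d$ into $Z_d$.

Now let $(a,b)$ be an edge, and let $z$ be a third qubit in the state $\ket{0}$. We
start from $Z_aZ_bZ_c$, where $c$ is as close to $z$ as possible in a square that
contains the edge. \Cref{eq:move} moves the third factor to $z$, one column at a time.
The result is $e^{i\phi Z_aZ_bZ_z}$, which acts as $e^{i\phi Z_aZ_b}$ and leaves $z$ in
$\ket{0}$. We thus have a \cz gate on every edge that avoids $z$.

A ladder stays connected when one qubit is removed, and \cz gates on a connected graph
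generate every unitary exactly when combined with single-qubit gates
\cite{Barenco1995}. Hence any unitary on a bounded segment of the ladder has a bounded
cost, provided that it leaves out a qubit in $\ket{0}$ within a bounded distance.

\section{Register exchange with the diamond gate}\label{sec:exchange}

We store data in \emph{words} of $G$ logical qubits. A word occupies $B$ consecutive
columns, and its remaining $2B-G\ge1$ qubits are in $\ket{0}$. A register is a string of
consecutive words. The later sections use only $G\ge2$ and the following two properties.
\begin{itemize}
	\item[(L)] Every unitary on the logical qubits of two adjacent words costs at most a
	constant $c_0$.
	\item[(E)] Two adjacent registers of $N$ words each can be exchanged at a cost of at
	most $\kappa N^2+O(N)$.
\end{itemize}
Property (L) follows from \cref{sec:standard}. In this section we establish (E) with a
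small cost $\kappa/G^2$ per pair of logical qubits. The idea is to carry data in both
the parities and the values of the columns.

\subsection{Crossing of two groups}

Write $B=k+\ell$ with $k>\ell\ge1$, and set
\begin{equation}\label{eq:params}
	P=\Big\lfloor\log_2\binom{B}{k}\Big\rfloor,\qquad G=P+B,\qquad F=P+k-\ell .
\end{equation}
Since $P<B$, we have $G<2B$ as required. We fix $2^P$ parity patterns on $B$ columns,
each with exactly $k$ odd columns.

An \Rg group consists of $B$ columns that have one of these patterns and arbitrary
values. Its basis states are specified by a $P$-bit label of the pattern, the $k$ values
of the odd columns in order, and the $\ell$ values of the even columns in order. We
regard these bits as $G$ logical qubits and call them the pattern slots, the odd slots,
and the even slots. An \Lg group is defined in the same way from the complementary
patterns, so it has $\ell$ odd slots and $k$ even slots. An $X$ gate on each $T$ qubit
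converts one type of group into the other. It keeps the label and interchanges the odd
and even slots.

Consider an \Rg group followed by an \Lg group. Take the network of $B^2$ column swaps
that would exchange them, and replace each swap by $U$. We call this a \emph{crossing}.
By \cref{eq:rule}, the two patterns are exchanged, while the string of $B$ odd values
and the string of $B$ even values are unchanged. The left group had $k$ odd columns
before the crossing and has $\ell$ after it. Hence $k-\ell$ odd values pass to the right
group, and likewise $k-\ell$ even values pass to the left group.

It remains to check the signs. There are always $k^2+\ell^2$ encounters of unequal
parities, which give a global sign. Number the odd parities in each group from the left.
When the $x$th odd parity of the \Rg group meets the $y$th of the \Lg group, exactly
$(x-1)+(y-1)$ odd columns lie to their left. The sign of this encounter is therefore
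$-Z\otimes Z$ on entries $x+y-1$ and $x+y$ of the odd string, whatever the patterns
are. A crossing is thus a fixed permutation of the slots times a fixed product of $Z$
gates.

\subsection{A conveyor for two streams of words}

A \emph{cell} is a pair of adjacent groups. Start with a row of cells of type \Rg\Lg. In
one \emph{period} we first cross the two groups of every cell. We then cross the two
groups at every boundary between cells. Finally, we convert the first and the last group
of the row, which makes every cell \Rg\Lg again. A period costs at most $2B^2$ per cell.

Away from the ends, a period moves the \Rg patterns one cell to the right and the odd
string $k-\ell$ places to the right. Each cell has $B$ odd slots. For a positive integer
$\tau$, a run of $B\tau$ periods therefore moves the content of an \Rg pattern slot by
$B\tau$ cells and the content of an odd slot by $(k-\ell)\tau$ cells. Each arrives in the
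corresponding slot of its new cell. The \Lg pattern slots and the even slots move by the
same amounts to the left.

We equalize the two speeds by letting the logical qubits take turns in the slots. Take a
segment in which every cell holds two ordinary words. A \emph{round} has four steps.
\begin{enumerate}
	\item In each cell, encode the first word into the $P$ pattern slots of the \Rg group
	and the $B$ odd slots. Encode the second word into the other $G$ slots.
	\item Run $B\tau$ periods.
	\item Decode each cell, and cancel the known $Z$ gates from the crossings.
	\item Shift the $G$ logical qubits of each word cyclically by one place.
\end{enumerate}
The encoding needs a qubit in $\ket{0}$ outside the cell. We therefore leave the last
cell of the segment out of the round. We encode from left to right and decode from right
to left, so that the next cell can always supply this qubit. Steps 1, 3, and 4 cost at
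most a constant $c_1$ per cell, which does not depend on $\tau$.

A round is exactly a permutation of the logical qubits, also at the ends of the segment.
In $G$ rounds, a qubit far from the ends visits each of the $G$ slots of its stream once
and returns to its original place within a word. It travels
\begin{equation}\label{eq:d}
	d=P\cdot B\tau+B\cdot(k-\ell)\tau=BF\tau
\end{equation}
cells. So $G$ rounds move the first word of each such cell $d$ cells to the right and the
second word $d$ cells to the left. Their cost is at most $G(2B^3\tau+c_1)$ per cell.

\subsection{Cost of an exchange}

The usual brickwork network exchanges two registers of $N$ words with $N^2$ word swaps.
Its layer $t=1,\dots,2N-1$ has $N-|N-t|$ swaps on contiguous pairs. Each pair consists of
a right-moving word followed by a left-moving word. We divide the network into stages of
$2d$ layers. Any layers left over at the end contain $O(1)$ swaps, which we perform by
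(L). Constants in this subsection may depend on $B$ and $\tau$.

Suppose that the first layer of a stage has $m$ swaps. We regard these $m$ pairs as cells
and apply $G$ rounds to them. By \cref{eq:d}, the rounds and the stage send every logical
qubit to the same place, except for $O(1)$ qubits near the two ends of the segment. Both
permutations move each qubit by a distance $O(1)$. They therefore differ by a permutation
with $O(1)$ inversions, which we correct at cost $O(1)$ by (L).

The stage contains at least $2d(m-2d)$ swaps, and there are at most $N/d$ stages. The
values of $m$ thus sum to at most $N^2/(2d)+2N$. This proves (E) with
\begin{equation}\label{eq:kappa}
	\frac{\kappa}{G^2}=\frac{2B^3\tau+c_1}{2dG}=\frac{B^2}{GF}+\frac{c_1}{2BFG\tau}.
\end{equation}
The last term vanishes as $\tau$ grows. For $k=\rho B$ and large $B$, the ratio $P/B$
tends to the binary entropy $H(\rho)$. We choose $\rho=7/10$, for which
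$H(\rho)=0.88129\ldots$, and find
\begin{equation}\label{eq:numbers}
	\frac{B^2}{GF}\to\frac{1}{[1+H(\rho)]\,[H(\rho)+2\rho-1]}=0.41485\ldots,
	\qquad
	\frac{2B}{G}\to\frac{2}{1+H(\rho)}<1.064 .
\end{equation}
One diamond gate thus carries about $2.41$ pairs of logical qubits past each other. When
the two rows are exchanged separately by swaps, the figure is $2$ per gate.

\section{Phase products during an exchange}\label{sec:phase}

The controlled phases between two blocks of the QFT combine into a phase proportional to
the product of two integers \cite{Cleve2000,Kahanamoku2024}. We therefore consider
\begin{equation}\label{eq:Phi}
	\Phi_N(\theta)\ket{a}\ket{b}=e^{i\theta ab}\ket{b}\ket{a},
\end{equation}
where $\theta$ is real. The integers $a$ and $b$ occupy $N$ words each, with the most
significant bit on the left.

We call a rate $\gamma\ge0$ \emph{attainable} if there are constants $C$ and $h$ with the
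following property. For all $N$ and $\theta$, the gate $\Phi_N(\theta)$ has a circuit of
cost at most $\gamma N^2+CN$ that uses $h$ adjacent ancilla words. The ancillas can be
moved anywhere in the two registers at cost $O(N)$, so their position does not affect
$\gamma$. The rate $c_0$ is attainable, since in the brickwork network we may merge the
phase between two words with their swap.

We show that, under (L) and (E),
\begin{equation}\label{eq:free}
	\text{every rate }\gamma>\kappa\text{ is attainable.}
\end{equation}
To leading order, the phase product then costs no more than the bare exchange. The proof
consists of a step that turns an attainable rate $\gamma$ into the attainable rate
\begin{equation}\label{eq:step}
	\gamma'=\tfrac14\kappa+\tfrac34\gamma+O(1/r)
\end{equation}
for any even integer $r\ge2$. Given this step, the infimum $\gamma_*$ of the attainable
rates obeys $\gamma_*\le(\kappa+3\gamma_*)/4$. Hence $\gamma_*\le\kappa$, which is
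\cref{eq:free}.

The step combines two known ideas. The first is the identity behind Winograd's
inner-product algorithm \cite{Winograd1968},
\begin{equation}\label{eq:winograd}
	a_ib_j+a_jb_i=(a_i+b_i)(a_j+b_j)-a_ia_j-b_ib_j ,
\end{equation}
which obtains two mixed products from one multiplication. Its sums can overwrite the
digits, so no additional operands have to be transported. The difficulty is that two
digits meet only once during an exchange, which leaves no occasion to undo their
addition. Here we use the second idea, an integer version of the encoding in Parity Twine
networks \cite{Klaver2024,Dreier2025}. If a passing stream carries differences of
consecutive digits, each addition removes the previous summand while it brings in the
next.

\subsection{Digits and wires}

Let $K=r^2$. By padding with fewer than $r^3$ leading zero words, we may assume that
$N=Kru$ for an integer $u$. We cut each register into $K$ \emph{bundles} of $r$
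\emph{digits}. A digit has $u$ words and takes values below $\beta=2^{Gu}$.

Bundles are numbered outward from the boundary between the registers, by $\mu=1,\dots,K$
for $a$ and by $\nu=1,\dots,K$ for $b$. Within every bundle the digits are numbered
$1,\dots,r$ from left to right. Then
\begin{equation}\label{eq:target}
	\theta ab=\sum_{\mu,\nu=1}^{K}\theta_{\mu\nu}\sum_{i,j=1}^{r}
	\beta^{-i-j}a_{\mu i}b_{\nu j},
	\qquad \theta_{\mu\nu}=\theta\beta^{(K+1+\mu-\nu)r}.
\end{equation}
We put $a_{0i}=b_{0j}=0$ and write $\nabla a_{\mu i}=a_{\mu i}-a_{\mu-1,i}$ and
$\nabla b_{\nu j}=b_{\nu j}-b_{\nu-1,j}$. We also split the digit positions into
$\mathcal I_1=\{1,\dots,r/2\}$ and $\mathcal I_2=\{r/2+1,\dots,r\}$.

Each digit receives one leading ancilla word, and we call the resulting $u+1$ words a
\emph{wire}. A wire will hold an integer $v$ with $-\beta<v<2\beta$, stored as $v+\beta$.
This fits because $G\ge2$. In a phase product of two wires, the offset contributes only
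phases linear in the stored integers. We cancel those with single-qubit gates.

Below, $O(\cdot)$ hides constants that are independent of $r$, $u$, and $\theta$, whereas
$O_r(\cdot)$ may also depend on $r$. Two elementary operations on wires that are at most
$L$ wires apart cost $O(Lu^2)$ each, once an ancilla word has been brought close.
\begin{itemize}
	\item Adding one wire to the other, or subtracting it. A ripple-carry adder has $O(u)$
	gates on at most three qubits and needs one ancilla \cite{Cuccaro2004}. Each gate is
	routed over $O(Lu)$ words. Restoring the offset affects only the leading word.
	\item Applying a phase proportional to their product. We bring the wires together, use
	the circuit of rate $c_0$, and move them back.
\end{itemize}
A phase proportional to the square of one wire costs $O(u^2)$. For this we reverse the
order of its words by swaps, apply the phase of each pair of words when they meet, and
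restore the order.

\subsection{The circuit}

We first replace $a_{\mu i}$ by $\nabla a_{\mu i}$ for $i\in\mathcal I_2$, and $b_{\nu j}$
by $\nabla b_{\nu j}$ for $j\in\mathcal I_1$. The subtractions start from the outermost
bundles. We then exchange the registers wire by wire, so that each right-moving wire
$(\mu,i)$ meets each left-moving wire $(\nu,j)$ once. At the meeting we apply $\Phi_{u+1}$
with the angle in \cref{tab:meet}. If $i=j$, an addition follows. For $i\in\mathcal I_1$
the left-moving wire is added to the right-moving one, and for $i\in\mathcal I_2$ the
right-moving wire is added to the left-moving one.

\begin{table}[h]
\caption{The meeting of the right-moving wire $(\mu,i)$ with the left-moving wire
$(\nu,j)$. Here $\nu'=\nu$ and $\mu'=\mu$ if $i<j$, while $\nu'=\nu-1$ and $\mu'=\mu-1$ if
$i\ge j$.}
\label{tab:meet}
\begin{ruledtabular}
\begin{tabular}{lccc}
Positions & Right-moving wire holds & Left-moving wire holds & Angle\\
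\hline
$i,j\in\mathcal I_1$ & $a_{\mu i}+b_{\nu' i}$ & $\nabla b_{\nu j}$ &
$\beta^{-i-j}\sum_{\lambda\ge\nu}\theta_{\mu\lambda}$\\
$i,j\in\mathcal I_2$ & $\nabla a_{\mu i}$ & $b_{\nu j}+a_{\mu' j}$ &
$\beta^{-i-j}\sum_{\lambda\ge\mu}\theta_{\lambda\nu}$\\
$i\in\mathcal I_1,\ j\in\mathcal I_2$ & $a_{\mu i}+b_{\nu i}$ & $b_{\nu j}+a_{\mu j}$ &
$\beta^{-i-j}\theta_{\mu\nu}$\\
$i\in\mathcal I_2,\ j\in\mathcal I_1$ & $\nabla a_{\mu i}$ & $\nabla b_{\nu j}$ & $0$
\end{tabular}
\end{ruledtabular}
\end{table}

Let us verify the contents listed in the table. The wires that hold differences are never
modified. A right-moving wire meets the left-moving ones in order of increasing $\nu$, and
within a bundle in order of increasing $j$. For $i\in\mathcal I_1$ its additions telescope.
It holds $a_{\mu i}+b_{\nu-1,i}$ when it enters bundle $\nu$, and $a_{\mu i}+b_{\nu i}$ at
all meetings with $j>i$. A left-moving wire meets the right-moving ones in order of
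increasing $\mu$, and within a bundle in order of \emph{decreasing} $i$. For
$j\in\mathcal I_2$ it holds $b_{\nu j}+a_{\mu-1,j}$ when it enters bundle $\mu$, and
$b_{\nu j}+a_{\mu j}$ at all meetings with $i<j$. In the third row $i<j$ always holds, so
both wires have been updated.

The accumulated phase is a quadratic form in the digits. Consider first its mixed terms,
which contain one digit of $a$ and one of $b$. For fixed $\mu$, $i$, and $j$, the first row
contributes
\begin{equation}
	\beta^{-i-j}a_{\mu i}\sum_{\nu}\nabla b_{\nu j}\sum_{\lambda\ge\nu}\theta_{\mu\lambda}
	=\beta^{-i-j}\sum_{\lambda}\theta_{\mu\lambda}\,a_{\mu i}b_{\lambda j}.
\end{equation}
These are the terms of \cref{eq:target} with $i,j\in\mathcal I_1$. In the same way, the
second row gives the terms with $i,j\in\mathcal I_2$. By \cref{eq:winograd}, the third row
contributes $\theta_{\mu\nu}\beta^{-i-j}(a_{\mu i}b_{\nu j}+a_{\mu j}b_{\nu i})$, which
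accounts for all the remaining terms. The mixed part is therefore exactly $\theta ab$.

Every other term is a product of two digits of the same register, possibly equal, that lie
in the same bundle or in adjacent bundles. After collecting coefficients, there are only
$O(Kr^2)$ such terms. We cancel each of them by an elementary phase operation at the very
beginning, before the differences are formed.

After the exchange we restore the digits. Running sums undo the differences. The other
wires then hold $a_{\mu i}+b_{Ki}$ for $i\in\mathcal I_1$ and $b_{\nu j}+a_{Kj}$ for
$j\in\mathcal I_2$. The $r$ unwanted summands $b_{Ki}$ and $a_{Kj}$ are among the digits
that have just been restored. We carry each of them along the registers and back, and
subtract it from the $K$ wires that contain it. Removing the offsets returns all ancilla
words to zero. The whole circuit is therefore exactly $\Phi_N(\theta)$.

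\subsection{Gate count}

There are $(Kr)^2$ meetings. A quarter of them belong to the last row of
\cref{tab:meet}. These are bare exchanges and cost $\kappa u^2+O(u)$ each by (E). The
others cost $\gamma u^2+O(u)$ each by assumption. The remaining costs are
\begin{itemize}
	\setlength\itemsep{-.2em}
	\item \makebox[2.6cm][l]{$O(K^2ru^2)$} for the additions at the meetings with $i=j$,
	\item \makebox[2.6cm][l]{$O(Kr^2u^2)$} for forming and undoing the differences,
	\item \makebox[2.6cm][l]{$O(Kr^2u^2)$} for removing the summands $b_{Ki}$ and $a_{Kj}$,
	\item \makebox[2.6cm][l]{$O(Kr^3u^2)$} for canceling the unwanted phases,
	\item \makebox[2.6cm][l]{$O_r(N)$} for padding and for moving ancillas.
\end{itemize}
The last item holds because neither the number of ancilla words nor the number of
operations on wires depends on $u$. With $K=r^2$ we have $N^2=r^6u^2$, so each of the first
four items is $O(N^2/r)$. The total cost is
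$[\kappa/4+3\gamma/4+O(1/r)]N^2+O_r(N)$, and at most $h+4r^3+1$ ancilla words are used.
This proves \cref{eq:step}, and with it \cref{eq:free}.

\section{QFT algorithm on the ladder}\label{sec:QFT}

With the phase product in hand, we can assemble the transform. We use the network of
Ref.~\cite{Fowler2004}, with blocks in place of single qubits.

Fix an attainable rate $\gamma$, its constants $C$ and $h$, and a block length $N$ that does
not depend on $n$. We cut the input from left to right into $M=\lceil n/(GN)\rceil$ blocks
with values $x_1,\dots,x_M$. Block $j$ has $m_j=GN$ bits, except that the last block may be
shorter and is padded with leading zeros. Let $\sigma_j=m_1+\dots+m_j$ and $\sigma_0=0$.
Each block occupies $N$ words, and $h$ ancilla words lie between neighboring block
positions.

\begin{center}
\begin{minipage}{.8\linewidth}
\begin{algorithm}[H]
	\caption{Blockwise QFT on a ladder}
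	\label{alg:QFT}
	\begin{algorithmic}[1]
		\For{$j=1,\dots,M$}
		\State Apply the $m_j$-qubit QFT to the leftmost block \Comment{$x_j\to y_j$}
		\For{$l=j+1,\dots,M$}
		\State Apply $\Phi_N(2\pi\,2^{\sigma_{j-1}-\sigma_l})$ to block positions
		$l-j$ and $l-j+1$ \Comment{$y_j$ passes $x_l$}
		\EndFor
		\EndFor
		\State Move the padding back to its original position
	\end{algorithmic}
\end{algorithm}
\end{minipage}
\end{center}

The blocks end in the order $y_M,\dots,y_1$, and so they represent
$y=\sum_jy_j2^{\sigma_{j-1}}$. Since $x=\sum_lx_l2^{n-\sigma_l}$, we have
\begin{equation}
	\frac{xy}{2^n}\equiv\sum_j\frac{x_jy_j}{2^{m_j}}
	+\sum_{j<l}2^{\sigma_{j-1}-\sigma_l}\,y_jx_l \pmod 1 .
\end{equation}
The block transforms produce the first sum and the normalization. The gates $\Phi_N$
produce the second sum. The algorithm thus implements \cref{eq:QFT} exactly, with no
further reversal.

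Each operation in the loops has constant size. We run the operation $(j,l)$ in time step
$j+l$ and the $j$th block transform in step $2j$. This respects the order of the operations
on every block, and simultaneous operations act on disjoint positions. The depth is
therefore $O(n)$. The block transforms and the last line cost $O(n)$ in all. Counting the
$M(M-1)/2$ gates $\Phi_N$, we find that the circuit uses at most
\begin{equation}\label{eq:total}
	\frac{\gamma+C/N}{2G^2}\,n^2+O(n)\ \text{entangling gates}
	\qquad\text{and}\qquad
	\Big(1+\frac hN\Big)\frac nG+O(1)\ \text{words}.
\end{equation}

By \cref{eq:free}, we may choose $\gamma$ close to $\kappa$, and afterwards $N$ large. The
leading coefficient then comes arbitrarily close to $\kappa/(2G^2)$. For the diamond gate,
\cref{eq:kappa,eq:numbers} show that the latter can be brought arbitrarily close to
$0.20742\ldots$, with fewer than $1.064$ physical qubits per logical qubit. This proves
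\cref{eq:main}. \Cref{eq:main2} follows from \cref{eq:total} with the values of $\kappa$
in \cref{sec:strips}.

\section{Lower bounds on the gate count}\label{sec:lower}

We now ask how far the counts could be lowered by an arbitrary circuit on a strip of width
$w$. We assign to each type of gate a number $f\le w$:
\begin{itemize}
	\setlength\itemsep{-.2em}
	\item \makebox[2cm][l]{$f=1/2$} for controlled two-qubit gates, such as \cnot and
	controlled phases,
	\item \makebox[2cm][l]{$f=1$} for arbitrary two-qubit gates,
	\item \makebox[2cm][l]{$f=2$} for arbitrary gates on a unit square, such as the diamond
	gate.
\end{itemize}
We show that every circuit for \cref{eq:QFT}, with any number of ancillas, contains at least
\begin{equation}\label{eq:lower}
	\frac{n(n-w)}{2f(2w-f)}
\end{equation}
such gates.

Earlier bounds either assume that the textbook gates are executed \cite{Maslov2007} or
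consider one cut of the array at a time \cite{Nielsen2003,Kutin2007,Bapat2023}. Instead, we
attach to a partial circuit a number of inversions, which extends that of a permutation. It
is built from entropies with independent input and output cuts, which are familiar from the
study of operator entanglement \cite{Jonay2018}.

\subsection{Inversions of a circuit}

Number the input qubits from the left, and let input $i$ be maximally entangled with a
reference qubit $R_i$. Let $Q_c$ denote column $c$. At any point of the circuit we define
\begin{equation}
	\begin{aligned}
	\Sigma(i,c)&=\tfrac12 I(R_{\le i}:Q_{\le c}),\\
	p(i,c)&=\Sigma(i,c)-\Sigma(i-1,c)-\Sigma(i,c-1)+\Sigma(i-1,c-1)
	=\tfrac12I(R_i:Q_c\,|\,R_{<i}Q_{<c}),
	\end{aligned}
\end{equation}
where $I$ is the quantum mutual information in bits. The last equality is the chain rule.

Strong subadditivity \cite{Lieb1973} gives $p(i,c)\ge0$. The mutual information between
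$R_{\le i}$ and the whole strip is always $2i$. A conditional mutual information with a
system of $w$ qubits is at most $2w$. Hence
\begin{equation}\label{eq:marginals}
	\sum_cp(i,c)=1,\qquad \sum_ip(i,c)=\tfrac12I(R_{\le n}:Q_c\,|\,Q_{<c})\le w .
\end{equation}
We may view $p(i,c)$ as the share of input $i$ that resides in column $c$. The signed number
of inversions is
\begin{equation}\label{eq:A}
	A=\sum_{i<i'}\sum_{c,c'}p(i,c)\,p(i',c')\sgn(c-c').
\end{equation}

At the start, $p(i,c)=1$ if input $i$ lies in column $c$, and $p(i,c)=0$ otherwise. At least
$n(n-w)/2$ pairs of inputs lie in different columns, so $A\le-n(n-w)/2$.

At the end, the references and the output qubits are in the state
$2^{-n}\sum_{x,y}e^{2\pi ixy/2^n}\ket{x}\ket{y}$. Suppose that the first $c$ columns contain
$j$ output bits. Write $x=2^jx_1+x_0$ and $y=2^{n-j}y_1+y_0$, with $0\le x_0<2^j$ and
$0\le y_0<2^{n-j}$. Then
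\begin{equation}
	\frac{xy}{2^n}\equiv\frac{x_1y_0}{2^{n-j}}+\frac{x_0y_1}{2^j}+\frac{x_0y_0}{2^n}\pmod1 .
\end{equation}
When we trace out $x_0$ and $y_0$, the last term cancels. The sum over $y_0$ then makes the
reduced state diagonal in $x_1$, and the sum over $x_0$ makes it diagonal in $y_1$. The state
of $(x_1,y_1)$ is thus maximally mixed, which gives $\Sigma(n-j,c)=0$.

We also have $\Sigma(n,c)=j$. By \cref{eq:marginals}, the first $c$ columns therefore carry
all the weight of the last $j$ inputs and none of the others. This holds for every $c$, so
input $i$ resides entirely in the column of output bit $n+1-i$. It follows that
$A\ge n(n-w)/2$. The circuit must thus increase $A$ by at least $n(n-w)$.

\subsection{Effect of a single gate}

A gate within one column changes no $\Sigma(i,c)$. A gate on columns $c$ and $c+1$ changes
only the numbers $\Sigma(i,c)$ for that $c$. Call these changes $D_i$, with $D_0=0$. We claim
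that
\begin{equation}\label{eq:flux}
	|D_i|\le f,\qquad |D_n-D_i|\le f .
\end{equation}
Both quantities are changes of $\tfrac12I(R':\Lambda)$ for suitable systems. In the first case
$R'=R_{\le i}$ and $\Lambda=Q_{\le c}$. In the second case $R'=R_{>i}$ and
$\Lambda=Q_{\le c}R_{\le i}$.

For $f=1$ or $f=2$, the gate touches a set $\Lambda_1$ of at most $f$ qubits of $\Lambda$. Let
$\Lambda_0$ be the rest of $\Lambda$. In
$I(R':\Lambda)=I(R':\Lambda_0)+I(R':\Lambda_1|\Lambda_0)$, the first term is unchanged by the
gate. The second lies in $[0,2f]$ both before and after it, which proves the claim.

A controlled gate is diagonal up to single-qubit gates, so we may take it to be diagonal.
Consider the state of $R'\Lambda$ with the touched qubit of $\Lambda$ dephased in the
computational basis. This state is the same before and after the gate. Dephasing cannot raise
$I(R':\Lambda)$. It lowers it by at most one bit, because it raises $S(R'\Lambda)$ by at most
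one bit and does not lower $S(\Lambda)$. The gate therefore changes $I(R':\Lambda)$ by at most
one bit, which proves \cref{eq:flux} for $f=1/2$.

The gate preserves each sum $q_i=p(i,c)+p(i,c+1)$. Hence the terms of \cref{eq:A} that involve
any other column have an unchanged total. The remaining terms add up to
\begin{equation}\label{eq:local}
	\sum_{i,i'}\sgn(i-i')\,p(i,c)\,p(i',c+1)
	=\sum_{i,i'}\sgn(i-i')\,p(i,c)\,q_{i'}
	=\sum_ip(i,c)\,(\xi_{i-1}+\xi_i-\xi_n),
\end{equation}
where $\xi_i=q_1+\dots+q_i$ and $\xi_0=0$. The first equality uses the antisymmetry of the
sign. By \cref{eq:marginals}, $\xi_n\le2w$.

The gate changes $p(i,c)$ by $D_i-D_{i-1}$. This is at most $q_i$ in magnitude, because
$p(i,c)$ stays in $[0,q_i]$. There is therefore a piecewise linear function $D$ on
$[0,\xi_n]$ with $D(\xi_i)=D_i$ and $|D'|\le1$. \Cref{eq:local} and an integration by parts
give
\begin{equation}
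	\Delta A=\int_0^{\xi_n}D'(\xi)\,(2\xi-\xi_n)\,d\xi
	=2\int_0^{\xi_n/2}\big[D(\xi_n)-D(\xi_n-\eta)-D(\eta)\big]\,d\eta .
\end{equation}
By \cref{eq:flux} and the bound on the slope, both $|D(\xi_n)-D(\xi_n-\eta)|$ and $|D(\eta)|$
are at most $\min(\eta,f)$. Consequently,
\begin{equation}
	|\Delta A|\le4\int_0^w\min(\eta,f)\,d\eta=2f(2w-f).
\end{equation}
Dividing the required increase $n(n-w)$ by this amount proves \cref{eq:lower}.

For $w=1$ and $f=1$, the bound is $n(n-1)/2$. The circuit of Ref.~\cite{Fowler2004} is thus
exactly optimal on a line, and a second row is necessary to go below one gate per pair. For
$w=2$ we obtain the last column of \cref{tab:summary}. In particular, controlled gates require
$2n(n-2)/7\approx0.286n^2$, which exceeds \cref{eq:main} for large $n$.

\section{Conclusion and outlook}\label{sec:conclusion}

We have shown that the exact QFT does not need an entangling gate for every pair of qubits on a
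ladder. The phase product of two registers can be applied while they are exchanged, at an
asymptotically negligible extra cost, so the leading term is set by the transport of the data.
This halves the best previous count of two-qubit gates, up to an arbitrarily small excess. The
diamond gate transports data in two ways at once and lowers the count to $0.208n^2+O(n)$. That
is almost ten times fewer entangling gates than in the ladder algorithm of
Ref.~\cite{Bahnsen2022}, on little more than half as many qubits and in linear depth. It is
also within a factor $1.67$ of the optimum for any gate on a square, and below the optimum for
controlled gates.

Several questions remain open. The best coefficient for two-qubit gates on a ladder lies
between $1/6$ and $1/4$, so we have not shown that the diamond gate beats every two-qubit gate.
Our lower bounds use the bit order of \cref{eq:QFT}, and they say nothing about circuits that
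leave the output reversed. Finally, each application of \cref{eq:step} multiplies the block
length by a large constant. A version of \cref{sec:phase} with small overhead would be needed
to obtain a saving on registers of practical size.

\appendix

\section{Two-qubit gates and wider strips}\label{sec:strips}

Here we verify (L) and (E) for \iswap and \cnot gates on a strip of width $w\ge2$. We take a
word to be one column, so that $G=w$ and there are no spare qubits. Up to single-qubit gates,
two \iswap gates make a \cnot gate and two \cnot gates make an \iswap gate \cite{Schuch2003}.
Property (L) then follows from Ref.~\cite{Barenco1995}.

To exchange two registers of $N$ columns, we treat each row separately and replace each of its
$N^2$ swaps by
\begin{equation}
	\iswap=\swap\;\cz\;(S\otimes S),\qquad S=\mathrm{diag}(1,i).
\end{equation}
Let the two halves of the row hold the bit strings $v$ and $v'$, with Hamming weights $|v|$ and
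$|v'|$. The network exchanges them and applies the phase
\begin{equation}
	i^{N(|v|+|v'|)}\,(-1)^{|v||v'|}.
\end{equation}
Single-qubit gates cancel the first factor. For the second, two chains of \cnot gates collect
the parities of the halves on the two middle qubits. We apply a \cz gate there and undo the
chains, at a total cost of $O(N)$.

Property (E) therefore holds with $\kappa=w$ for \iswap gates and $\kappa=2w$ for \cnot gates.
The corresponding values of $\kappa/(2G^2)$ are $1/(2w)$ and $1/w$, and \cref{eq:total} gives
\cref{eq:main2}.

\end{document}
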